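\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{The unistochastic ball problem for odd prime power orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{nota}[tm]{Notation}
\newtheorem{rem}[tm]{Remark}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}
\begin{document}
\maketitle

\begin{abstract}
We study the {\em unistochastic ball problem}: {\em For which $n$ is every
doubly stochastic $n\times n$-matrix close to the one with all entries $1/n$
of the form $(|U_{xy}|^2)$ with $U$ unitary?} The answer is positive whenever
there exists a complex Hadamard matrix of order $n$ and of defect 0, e.g. for
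$n$ prime. It is negative for $n=4$.

We prove that such Hadamard matrices exist when $n$ is an odd power of an odd
prime and, with finitely many possible exceptions, when $n$ is an even power
of an odd prime. In particular, the matrices of Bj\"orck, de la Harpe--Jones
and Munemasa--Watatani are isolated.
\end{abstract}
\tableofcontents

\section{Introduction}

This paper deals with the following problem when $n$ is a power of an odd
prime:

{\em Find the orders $n$ for which the matrix $W_n$ with all entries equal to
$1/n$ has a neighbourhood in the set of doubly stochastic matrices which
consists of unistochastic ones.}

``Unistochastic'' means ``of the form
\begin{equation}\label{uni}
B_{xy}=|U_{xy}|^2
\end{equation}
for some unitary matrix $U$''. The matrix $W_n$ is the centre of Birkhoff's
polytope. When the neighbourhood exists we say that there is a
{\em unistochastic ball} in order $n$. The problem goes back to Bengtsson,
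Ericsson, Ku\'s, Tadej and \.Zyczkowski \cite{BEKTZ}, who showed that there is
a ball for $n=3$ and none for $n=4$.

The unitary matrices lying over $W_n$ are, up to the factor $\sqrt n$, the
{\em (complex) Hadamard matrices}, i.e. the solutions to
\[ |H_{xy}|=1~,\qquad HH^*=nI~. \]
Such a matrix is {\em isolated} if all nearby Hadamard matrices are obtained
from it by multiplying its rows and columns by numbers of modulus 1. Its
{\em defect} counts its non-trivial deformations of first order, see
Subsection~\ref{defect}. A matrix of defect 0 is isolated and provides a
unistochastic ball, see \cite{Ni}, \cite{TZ1} and \cite{TZ2}.

The Fourier matrix of order $n$ has defect 0 exactly if $n$ is prime, see
\cite{Pe}, \cite{Ni} and \cite{TZ2}. This settles the problem for prime
orders. For composite orders matrices of defect 0 have been found one at a
time, the defect being obtained by computer. McNulty and Weigert \cite{McW}
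gave a block construction and found with it examples of orders up to 91, among
them 9, 25 and 49; see also \cite{BOP}. Bruzda \cite{Br} found circulant
examples numerically for $6\leq n\leq 64$ and conjectured their existence for
all $n\geq 6$. We know of no published proof covering infinitely many
composite orders.

We give a positive answer for $n=p^m$, where $p$ is any odd prime and $m$ is
any odd number, and for all but finitely many pairs $(p,m)$ with $p$ odd and
$m$ even. For odd $m$ we use known matrices, and what is new is the computation
of their defect. For even $m$ we insert these matrices into the construction
from \cite{McW}. The powers of 2 are not covered, and for general $n$ the
problem remains open.

\section{Definitions and known facts}

\subsection{The spaces $\cN (H,\Omega )$; the defect\label{defect}}

Denote by $\circ$ the entrywise product and by $J$ the matrix all of whose
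entries equal 1. For a Hadamard matrix $H$ of order $n$ set $U=H/\sqrt n$.
Let $P_x$ (resp. $Q_y$) be the orthogonal projection on the $x$-th coordinate
axis (resp. on the line spanned by the $y$-th column of $U$).

\begin{defi}
{\em For an $n\times n$-matrix $\Omega$ let $\cN (H,\Omega )$ be the space of
complex matrices $R$ satisfying
\begin{equation}\label{PQ}
\sum _{x,y}R_{xy}(P_xQ_y-\Omega _{xy}Q_yP_x)=0~.
\end{equation}
Entry by entry this reads
$\sum _yH_{xy}H_{zy}^{-1}(R_{xy}-\Omega _{zy}R_{zy})=0$ for all $x,z$, i.e.
\begin{equation}\label{RH}
(R\circ H)H^*=H(\Omega \circ R\circ \bar H)^T~.
\end{equation}
Set $\cN (H)=\cN (H,J)$. This space contains the {\em trivial solutions}
$R_{xy}=a_x+b_y$, which form a space of dimension $2n-1$. The {\em defect} of
$H$ is $\dim \cN (H)-(2n-1)$.}
\end{defi}

\begin{lm}\label{ball}
(see \cite{TZ1}, \cite{TZ2}) If $H$ has defect 0, then $H$ is isolated and
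there is a unistochastic ball in order $n$.
\end{lm}

Indeed, the kernel of the differential at $U$ of the map (\ref{uni}) consists
of the vectors $iR\circ U$ with $R\in \cN (H)$ real. So the rank of the
differential is $(n-1)^2$, the dimension of Birkhoff's polytope, and the map is
a submersion at $U$. Its fibre is locally a manifold of dimension $2n-1$,
which is filled by the rescalings of the rows and columns.~~$\Box$

\begin{rem}
{\em Multiplying (\ref{PQ}) by $P_x$ or by $Q_y$ and taking the trace one
finds that for $R\in \cN (H,\Omega )$
\begin{equation}\label{sums}
\mbox{all row sums and column sums of }(J-\Omega )\circ R\mbox{ equal }0~.
\end{equation}}
\end{rem}

\subsection{The Paley matrices; Cases A) and B)\label{paley}}

Let $F$ be the field with $q$ elements, $q$ being a power of the odd prime
$p$. Denote by $G\subset F^*$ the group of squares, by $\ph$ the quadratic
character (with $\ph (0)=0$) and by $\delta _0$ the indicator function of
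$\{ 0\}$. Set $C=(\ph (x-y))_{x,y\in F}$ and $\Phi ={\rm diag}(\ph (x))$. It is
classical that
\[ CJ=JC=0~,\qquad C^T=\ph (-1)C~,\qquad C^2=\ph (-1)(qI-J)~. \]

\begin{defi}
{\em A {\em Paley matrix} is a matrix $H_{xy}=h(x-y)$ with
$h=\exp (i\theta E)$, where the function $E$ and the real number $\theta$ are
as follows:
\[ \begin{array}{llll}
\mbox{Case A)}&q\equiv 1~({\rm mod}~4)\quad &E=\ph &
\cos \theta =1/(1\pm \sqrt q)\\
\mbox{Case B)}&q\equiv 3~({\rm mod}~4)\quad &E=\ph +\delta _0\quad &
\cos \theta =\pm 1/\sqrt{q+1}
\end{array}\]
We call $\pm$ the {\em sign} of $H$. The {\em standard} Paley matrix is the one
with sign $+$ and with $0<\theta <\pi /2$. We set $c=\cos \theta$,
$s=\sin \theta$.}
\end{defi}

For $q$ prime these matrices are due to Bj\"orck \cite{Bj}, de la Harpe and
Jones \cite{HJ} and Munemasa and Watatani \cite{MuW}. For general $q$ see
Sz\"oll\H{o}si \cite{Sz}. They are Hadamard matrices. Indeed, set
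$\Gamma =C/\sqrt q$. The matrix $U$ acts on the functions with sum 0 and on the
constants respectively as
\begin{equation}\label{Uform}
\begin{array}{llll}
\mbox{Case A)}\quad &\pm c+is\Gamma &\mbox{and}&\pm 1\\
\mbox{Case B)}\quad &is(I+C)/\sqrt q&\mbox{and}&c\sqrt q+is/\sqrt q
\end{array}
\end{equation}
and these operators are unitary.

\begin{rem}\label{galois}
{\em Let $q$ be a non-square. An automorphism $\sigma$ of $\bar{\bf Q}$
transforms a Paley matrix into a Paley matrix. In Case A) it changes the sign
exactly if $\sigma (\sqrt q)=-\sqrt q$. Up to a factor $\pm 1$ every Paley
matrix is conjugate in this way to the standard one. If $\Omega$ has algebraic
entries, then $\sigma$ transforms the equations of $\cN (H,\Omega )$ into the
ones of $\cN (\sigma H,\sigma \Omega )$, so these spaces have the same
dimension.}
\end{rem}

\section{The basic result}

\begin{tm}\label{thpaley}
If the odd prime power $q$ is not a square, then the Paley matrices of order
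$q$ have defect 0.
\end{tm}

\begin{rem}
{\em The condition on $q$ cannot be dropped. Let $q=l^2$ and regard $F$ as a
plane over the field with $l$ elements. Let $h(0)=1$ and let $h$ take the
constant values $\omega _0,\ldots ,\omega _l$ on the $l+1$ punctured lines
through 0, where $|\omega _j|=1$ and $\sum \omega _j=1$. The matrix $(h(x-y))$
has eigenvalues $l$ and $l\omega _j$, hence, it is a Hadamard one. This family
is of dimension $l-1$ near the standard Paley matrix, for which
$\omega _j=\exp (\pm i\theta )$. The numbers
$\omega _j^2=H_{0x}H_{x0}/(H_{00}H_{xx})$ are invariant under rescaling of the
rows and columns. So the standard Paley matrix of square order is not
isolated.}
\end{rem}

The even powers of $p$ are covered by the next theorem, in which $k$ and $q$
need not be coprime.

\begin{tm}\label{thproduct}
There is an absolute constant $q_0$ with the following property. If
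$q\geq q_0$ is an odd prime power which is not a square and if $k$ is odd and
squarefree, then there exists a Hadamard matrix of order $kq$ and of defect 0.
\end{tm}

\begin{cor}
Let $n=p^m$ where $p$ is an odd prime. If $m$ is odd, or if $m$ is even and
$p^{m-1}\geq q_0$, then in order $n$ there exist an isolated Hadamard matrix
and a unistochastic ball. In particular, this is so for all odd prime powers
$n\geq q_0^2$.
\end{cor}

Indeed, apply Lemma~\ref{ball} together with Theorem~\ref{thpaley} or with
Theorem~\ref{thproduct} for $k=p$.~~$\Box$

We have not computed the value of $q_0$.

\medskip
{\bf Plan of the proofs:} In Section~\ref{prpaley} we split system (\ref{RH})
into $q$ systems of size $q$ and we prove a lemma on the supports of the
eigenvectors of $C$. With its help these systems are solved in
Sections~\ref{secA} and \ref{secB}, which proves Theorem~\ref{thpaley}.

In Section~\ref{prproduct} we construct a matrix $\tilde H$ of order $kq$ for
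which $\cN (\tilde H)$ is a direct sum of $k^2$ spaces $\cN (H,\Omega )$. Here
$H$ is a Paley matrix and $\Omega$ is constant outside one row and one column.
When this constant is 1, Theorem~\ref{thpaley} suffices to describe the space.
The other spaces are studied in Section~\ref{prprop}, where we use the fact
that for large $q$ a Paley matrix is close to a purely imaginary one outside
its diagonal.

\medskip
{\bf Convention.} From now on $q$ is not a square.

\section{Proof of Theorem \protect\ref{thpaley}\label{prpaley}}

\subsection{Reduction to functions of one variable}

By Remark~\ref{galois} one can assume that $H$ is standard. For a non-trivial
additive character $\psi$ of $F$ set
$\hat f(\xi )=q^{-1/2}\sum _tf(t)\psi (-\xi t)$. One has
$\hat \ph =\hat \ph (1)\ph$ and $\hat \ph (1)^2=\ph (-1)$. Multiplying the
argument of $\psi$ by a non-square changes the sign of $\hat \ph$. So we can
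choose $\psi$ such that $\hat \ph =\ph$ in Case A) and $\hat \ph =-i\ph$ in
Case B). As $h=c+(1-c)\delta _0+is\ph$, resp. $h=c+is(\ph +\delta _0)$, this
gives
\begin{equation}\label{hhat}
\hat h=\exp (i\theta E)~~\mbox{in Case A)}~,\qquad
\hat h=i\exp (-i\theta E)~~\mbox{in Case B)}~.
\end{equation}

The space $\cN (H)$ is invariant under the translations
$(x,y)\mapsto (x+t,y+t)$. Hence, it is spanned by matrices of the form
\[ R_{xy}=\psi (b(x+y))\, r(x-y)~,\qquad b\in F~. \]
A matrix with entries $\psi (b(x+y))f(x-y)$ maps the function
$\psi ((\xi -b)\, \cdot \, )$ onto
$\sqrt q\hat f(\xi )\psi ((\xi +b)\, \cdot \, )$. Therefore (\ref{RH}) with
$\Omega =J$ is equivalent to
\begin{equation}\label{sector}
\widehat{rh}(\xi )=\hat h(\xi +b)\hat h(\xi -b)\, \widehat{r\bar h}(-\xi )
\qquad \mbox{for all }\xi \in F~.
\end{equation}
The functions $r(t)=\psi (\pm bt)$ define trivial solutions. So we have to
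prove that {\em every solution to (\ref{sector}) is a linear combination of
$\psi (bt)$ and $\psi (-bt)$.} This is done in the next two sections with the
help of the following two lemmas.

\begin{lm}\label{ramif}
Let $G'$ be either $G$ or $F^*$. The matrix $(\ph (1-y/x))_{x,y\in G'}$ has no
eigenvalue $\rho$ with $\rho ^2=\pm q$. The same is true for the matrix
$C_K=(\ph (x-y))_{x,y\in K}$, where $K$ is a coset of $G$ in $F^*$.
\end{lm}

Indeed, the eigenvalues of the first matrix are the sums
$\sum _{t\in G'}\ph (1-t)\chi (t)$, $\chi$ being a character of $G'$. They
belong to the field of the $(q-1)$-st roots of unity, in which $p$ is
unramified. So their squares have even $p$-adic valuation, while the one of
$q$ is odd. Up to a sign, $C_K$ is the first matrix for $G'=G$.~~$\Box$

\medskip
For $b\neq 0$ set $Z_b=\{ \xi \in F~|~\ph (\xi ^2-b^2)=-1\}$.

\begin{lm}\label{support}
Let $f(0)=0$ and let $g=\hat f+\widehat{\ph f}$ or $g=\hat f-\widehat{\ph f}$.
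Each of the following conditions implies that $g=0$:

1) $g$ vanishes outside $b+K$ for some $b\in F$ and some coset $K$ of $G$;

2) $g$ vanishes on $Z_b$ for some $b\neq 0$;

3) $g$ vanishes outside $Z_b$ for some $b\neq 0$.
\end{lm}

\begin{nota}
{\em In Sections~\ref{secA} and \ref{secB} we set
\[ u=\hat r~,\qquad v=\widehat{\ph r}~,\qquad
\nu (\xi )=(E(\xi +b)+E(\xi -b))/2~. \]
If $r(0)=0$, then $\widehat{rh}=cu+isv$, $\widehat{r\bar h}=cu-isv$ and
$\| u\| =\| v\|$ (Euclidean norms).}
\end{nota}

\subsection{Proof of Lemma \protect\ref{support}}

$1^0$. One has $g=\hat f_1$, where $f_1=(1\pm \ph )f$ satisfies
$\ph f_1=\pm f_1$. As $\widehat{\ph f_1}=q^{-1/2}\hat \ph (1)C\hat f_1$, this
means that $Cg=\rho g$ with $\rho ^2=\ph (-1)q$. In particular,
$\sum _{\xi}g(\xi )=0$. The matrix $C$ commutes with the translations, so under
condition 1) the claim follows from Lemma~\ref{ramif}.

$2^0$. Consider the functions $\tilde g$ on $F^2\backslash \{ 0\}$ such that
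$\tilde g(tX)=\ph (t)\tilde g(X)$ for $t\in F^*$, and the operator
\[ (\tilde C\tilde g)(X)=\sum _{X'}\ph (\det (X,X'))\, \tilde g(X')~. \]
Here $X'$ runs over representatives of the points of the projective line, and
their choice does not matter. For $A\in GL(2,F)$ denote by $\tilde g_A$ the
function $X\mapsto \tilde g(AX)$. Then
$\tilde C\tilde g_A=\ph (\det A)(\tilde C\tilde g)_A$.

Define $\tilde g$ by $\tilde g(\xi ,1)=g(\xi )$, $\tilde g(1,0)=0$. By $1^0$,
$\tilde C\tilde g=\rho \tilde g$. Take $A(t,t')=(b(t'+t),t'-t)$ and set
$g'(t)=\tilde g_A(t,1)$, $g'_{\infty}=\tilde g_A(1,0)$. Then for
$\rho '=\ph (2b)\rho$ one has
\begin{equation}\label{gprime}
\sum _{t'\in F}\ph (t-t')g'(t')+\ph (-1)g'_{\infty}=\rho 'g'(t)~.
\end{equation}
Moreover, $g'(0)=g(b)$, $g'_{\infty}=\pm g(-b)$ and $g'(1)=0$. The formula
$\xi =b(1+t)/(1-t)$ defines a bijection between the elements $t\neq 0,1$ and
the elements $\xi \neq \pm b$. For these one has $g'(t)=\pm g(\xi )$ and
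$\ph (\xi ^2-b^2)=\ph (t)$.

$3^0$. Under condition 3) $g'_{\infty}=0$ and $g'$ vanishes outside the coset
of the non-squares. By (\ref{gprime}) and Lemma~\ref{ramif}, $g'=0$.

Under condition 2) $g'$ vanishes on the non-squares, and (\ref{gprime}) shows
that $(C_G-\rho 'I)(g'|_G)$ is a constant function. The matrix $C_G-\rho 'I$ is
invertible and preserves the space of constants. So $g'|_G$ is constant, and it
equals $g'(1)=0$. Thus $g$ vanishes outside $\{ b,-b\}$. The corresponding
$2\times 2$-submatrix of $C$ has norm $1<|\rho |$, hence, $g=0$.~~$\Box$

\section{Case A)\label{secA}}

$1^0$. The function $\nu$ is even. It takes the values $0$ and $\pm 1$, except
that $|\nu (\pm b)|=1/2$ when $b\neq 0$. By (\ref{hhat}),
$\hat h(\xi +b)\hat h(\xi -b)=\exp (2i\theta \nu (\xi ))$. The function $h$
being even as well, the even and the odd part of a solution to (\ref{sector})
are solutions. We consider them separately.

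$2^0$. {\em Let $r$ be even.} Subtracting a multiple of
$\psi (bt)+\psi (-bt)$ we can assume that $r(0)=0$. Equation (\ref{sector})
reads $cu+isv=\exp (2i\theta \nu )(cu-isv)$, i.e.
\[ v=\frac{\tan (\theta \nu )}{\tan \theta}\, u~. \]
The fraction equals $\nu$ where $\nu =\pm 1$, and it is of modulus $<1$
elsewhere. As $\| u\| =\| v\|$, the functions $u$ and $v$ vanish wherever
$\nu \neq \pm 1$. So $u+v$ vanishes outside $\{ \nu =1\}$, and $u-v$ vanishes
outside $\{ \nu =-1\}$. On these sets $\ph (\xi -b)$ equals respectively $1$
and $-1$. By 1) of Lemma~\ref{support}, $u=v=0$.

$3^0$. {\em Let $r$ be odd.} Then $u$ and $v$ are odd. Subtracting a multiple
of $\psi (bt)-\psi (-bt)$ we can assume that $u(\pm b)=0$. Equation
(\ref{sector}) reads $cu+isv=-\exp (2i\theta \nu )(cu-isv)$, i.e.
\[ u=-\tan \theta \, \tan (\theta \nu )\, v~. \]
So $u$ vanishes outside $\Sigma =\{ \nu =\pm 1\}$. One has
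$\tan ^2\theta =q+2\sqrt q$ and $v=Cu/\sqrt q$, hence,
\[ u=-(\sqrt q+2)\, \nu \, Cu\qquad \mbox{on }\Sigma ~. \]
If $u\neq 0$, then $-1/(\sqrt q+2)$ is an eigenvalue of the integer matrix
$(\nu (\xi )\ph (\xi -\xi '))_{\xi ,\xi '\in \Sigma}$. So it is an algebraic
integer. Its norm equals $1/(4-q)$, hence, $q=5$. But then its conjugate
$2+\sqrt 5$ is an eigenvalue too, although the operator norm of the matrix is
$\leq \sqrt 5$. Thus $u=0$, which proves Theorem~\ref{thpaley} in
Case A).~~$\Box$

\section{Case B)\label{secB}}

$1^0$. Subtracting a multiple of $\psi (bt)$ we can assume that $r(0)=0$.
Denote by the indices $e$ and $o$ the even and odd parts of a function. The
character $\ph$ being odd, one has
\[ u_e=\hat r_e~,\quad u_o=\hat r_o~,\quad v_o=\widehat{\ph r_e}~,\quad
v_e=\widehat{\ph r_o}~. \]
Now $\nu$ takes only the values $0$ and $\pm 1$, and $\tan \theta =\sqrt q$. By
(\ref{hhat}), equation (\ref{sector}) reads
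\[ cu(\xi )+isv(\xi )=-\exp (-2i\theta \nu (\xi ))
\left( cu(-\xi )-isv(-\xi )\right) ~. \]
Dividing by $c(1+\exp (-2i\theta \nu ))$ one obtains
\begin{equation}\label{B1}
(u_e+i\sqrt q\, v_o)+i\sqrt q\, \nu \, (u_o+i\sqrt q\, v_e)=0~.
\end{equation}
For $\xi \neq \pm b$ one has $\nu (-\xi )=-\nu (\xi )$. So the even and odd
parts of (\ref{B1}) give
\begin{equation}\label{B2}
u_e=-i\sqrt q\, \nu \, u_o~,\qquad v_o=-i\sqrt q\, \nu \, v_e\qquad
\mbox{for }\xi \neq \pm b~.
\end{equation}

$2^0$. {\em Let $b\neq 0$.} For $\xi \neq \pm b$ one has $\nu (\xi )=0$ exactly
if $\xi \in Z_b$. By (\ref{B2}), the functions $u_e\pm v_o$ vanish on $Z_b$. By
2) of Lemma~\ref{support}, $r_e=0$.

Thus $r$ is odd, $u=u_o$ and $v=v_e$. Subtracting a multiple of
$\psi (bt)-\psi (-bt)$ we can assume that $u(\pm b)=0$. As
$\nu (b)+\nu (-b)=1$, equation (\ref{B1}) yields $v(\pm b)=0$. Together with
(\ref{B2}) this shows that $u$ and $v$ vanish outside $Z_b$. By 3) of
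Lemma~\ref{support}, $r=0$.

$3^0$. {\em Let $b=0$.} Then $\nu =\ph$ on $F^*$. Taking norms in (\ref{B2})
one gets
\[ \| r_e\| ^2-|u_e(0)|^2=q\| r_o\| ^2~,\qquad
\| r_e\| ^2=q\| r_o\| ^2-q|v_e(0)|^2~. \]
Hence, $u_e(0)=v_e(0)=0$, and (\ref{B2}) holds on all of $F$ with $\ph$ in the
place of $\nu$. As $\widehat{Cf}=-i\sqrt q\, \ph \hat f$, this means that
$r_e=Cr_o$ and $\ph r_e=C(\ph r_o)$. Therefore
\[ (\Phi C)^2(\ph r_o)=\Phi Cr_e=\Phi C^2r_o=-q\, \ph r_o~. \]
On the functions vanishing at 0 the operator $\Phi C$ acts by the matrix
$(\ph (1-y/x))_{x,y\in F^*}$. By Lemma~\ref{ramif}, $r_o=0$, hence, $r_e=0$.
Theorem~\ref{thpaley} is proved.~~$\Box$

\section{Proof of Theorem \protect\ref{thproduct}\label{prproduct}}

\subsection{The matrices $\Omega (\lambda ,\alpha ,\beta ,\gamma )$}

\begin{defi}
{\em Call {\em cross} the union of row 0 and column 0. Denote by
$\Omega (\lambda ,\alpha ,\beta ,\gamma )$ the $q\times q$-matrix whose entries
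equal $\gamma$ in position $(0,0)$, $\alpha$ in the rest of row 0, $\beta$ in
the rest of column 0 and $\lambda$ outside the cross.}
\end{defi}

\begin{lm}\label{tree}
If $H$ has defect 0 and $\Omega =\Omega (1,\alpha ,\beta ,\gamma )$, then
$\dim \cN (H,\Omega )$ does not exceed the number of positions in the cross
where $\Omega$ equals 1.
\end{lm}

Indeed, for $R\in \cN (H,\Omega )$ the matrix $(J-\Omega )\circ R$ vanishes
outside the cross. By (\ref{sums}) it is 0. So $R\in \cN (H)$, i.e.
$R_{xy}=a_x+b_y$, and $R$ vanishes wherever $\Omega \neq 1$. A matrix of this
form is determined by its restriction to the cross.~~$\Box$

\begin{prop}\label{twisted}
There is an absolute constant $q_0$ with the following property. Let $H$ be a
Paley matrix of order $q\geq q_0$. Let $\lambda ,\alpha ,\beta ,\gamma$ be
$N$-th roots of unity, $N$ being odd and squarefree, such that
\begin{equation}\label{hyp}
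\lambda \neq 1~,\qquad \lambda \gamma \neq 1~,\qquad
(\alpha ,\beta )\neq (1,1)~,\qquad
(\lambda \alpha ,\lambda \beta )\neq (1,1)~.
\end{equation}
Then the space $\cN (H,\Omega (\lambda ,\alpha ,\beta ,\gamma ))$ is of
dimension $\leq 1$. It is $0$ unless $\alpha =\gamma =1$ or
$\beta =\gamma =1$.
\end{prop}

The proof occupies Section~\ref{prprop}.

\subsection{The construction and the computation of its defect}

$1^0$. We apply the construction of McNulty and Weigert \cite{McW}, with one
distinguished block row and one distinguished block column as in their matrix
of order 9. A Paley matrix $H$ replaces their Fourier matrix.

Set $\zeta =\exp (2\pi i/k)$. For $w,w'\in ({\bf Z}/k)^2$ set
$[w,w']=w_1w'_2-w_2w'_1$. The Weyl matrices $W(w)$ are unitary
$k\times k$-matrices which form an orthogonal basis of the matrix algebra and
satisfy
\[ W(0)=I~,\qquad W(w)W(w')=\zeta ^{[w,w']/2}\, W(w+w') \]
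(the division by 2 takes place in ${\bf Z}/k$). If one of the coordinates of
$e\in ({\bf Z}/k)^2$ equals 1, then the matrices $W(te)$ span a commutative
$*$-algebra ${\cal A}_e$ of dimension $k$. This is the algebra of matrices
diagonal in some orthonormal basis ${\cal B}_e$. If $[e,f]$ is invertible, then
${\rm tr}(AA')={\rm tr}A\cdot {\rm tr}A'/k$ for $A\in {\cal A}_e$,
$A'\in {\cal A}_f$. So all scalar products of vectors from ${\cal B}_e$ with
vectors from ${\cal B}_f$ are of modulus $k^{-1/2}$, cf. \cite{BBRV}.

Choose $a\in {\bf Z}/k$ such that modulo every prime divisor of $k$ the number
$1-a$ is a non-square and $a\neq 4$. (Modulo 3 take $a=2$. Modulo a greater
prime there are at least two non-squares.) In particular, $a$ and $1-a$ are
invertible. For $x,y\in F$ set
\[ e_0=(1,a)~,\quad e_x=(1,0)~~(x\neq 0)~,\qquad
f_0=(1,1)~,\quad f_y=(0,1)~~(y\neq 0)~. \]
All numbers $[e_x,f_y]$ are invertible. Consider two orthonormal bases of
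${\bf C}^q\otimes {\bf C}^k$. The first consists of the products of the $x$-th
coordinate vector with the vectors from ${\cal B}_{e_x}$. The second consists
of the products of the $y$-th column of $U$ with the vectors from
${\cal B}_{f_y}$. The transition matrix multiplied by $\sqrt{kq}$ is a Hadamard
matrix $\tilde H$.

$2^0$. By (\ref{PQ}), $\cN (\tilde H)$ is the kernel of the map
$A\otimes A'\mapsto AA'-A'A$ defined on the tensor product of the algebras
$\bigoplus _xP_x\otimes {\cal A}_{e_x}$ and
$\bigoplus _yQ_y\otimes {\cal A}_{f_y}$.

For $x$ and $y$ fixed, every $w$ is in a unique way a sum $w'+w''$ of a
multiple of $e_x$ and a multiple of $f_y$. One has
\[ \tau _{xy}(w):=[w',w'']=[w,f_y][e_x,w]/[e_x,f_y]~. \]
The commutator of $P_x\otimes W(w')$ and $Q_y\otimes W(w'')$ equals
\[ \zeta ^{\tau _{xy}(w)/2}\left( P_xQ_y-\zeta ^{-\tau _{xy}(w)}Q_yP_x\right)
\otimes W(w)~. \]
The matrices $W(w)$ being linearly independent, one obtains
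\begin{equation}\label{directsum}
\cN (\tilde H)\simeq \bigoplus _w\cN (H,\Omega _w)~,\qquad
\Omega _w=\Omega (\lambda ,\alpha ,\beta ,\gamma )=
\Omega (\zeta ^{-\tau _1},\zeta ^{-\tau _2},\zeta ^{-\tau _3},
\zeta ^{-\tau _4})~,
\end{equation}
where
\[ \tau _1=w_1w_2~,\quad \tau _2=w_1(w_2-aw_1)~,\quad \tau _3=w_2(w_1-w_2)~,
\quad \tau _4=\frac{(w_1-w_2)(w_2-aw_1)}{1-a}~. \]

$3^0$. One has
\[ \tau _1+\tau _4=w_1^2-\frac{(w_2-w_1)^2}{1-a}~,\quad
\tau _1+\tau _2=w_1(2w_2-aw_1)~,\quad \tau _1+\tau _3=w_2(2w_1-w_2)~. \]
As $k$ is squarefree, the following statements can be checked modulo each of
its prime divisors, where they follow from the choice of $a$:

i) each of the conditions $\lambda \gamma =1$, $\alpha =\beta =1$,
$\lambda \alpha =\lambda \beta =1$ implies $w=0$;

ii) $\lambda =\alpha =1$ implies $w_1=0$, and $\lambda =\beta =1$ implies
$w_2=0$;

iii) $\alpha =\gamma =1$ implies $w_2=aw_1$, and $\beta =\gamma =1$ implies
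$w_1=w_2$.

$4^0$. By Theorem~\ref{thpaley}, the summand with $w=0$ in (\ref{directsum}) is
of dimension $2q-1$.

Let $w\neq 0$ and $\lambda =1$. By i), $\gamma \neq 1$ and at most one of
$\alpha$, $\beta$ equals 1. By Lemma~\ref{tree} and ii), the summand is of
dimension $\leq q-1$, and it is non-zero for at most $2(k-1)$ such vectors $w$.

Let $\lambda \neq 1$. By i), conditions (\ref{hyp}) hold. By
Proposition~\ref{twisted} and iii), the summand is of dimension $\leq 1$, and
it is non-zero for at most $2(k-1)$ such vectors $w$. Thus
\[ \dim \cN (\tilde H)\leq 2q-1+2(k-1)(q-1)+2(k-1)=2kq-1~, \]
i.e. $\tilde H$ has defect 0.~~$\Box$

\section{Proof of Proposition \protect\ref{twisted}\label{prprop}}

\subsection{Notation and four lemmas}

Set $\ep =q^{-1/2}$. The constants in all symbols $O(\cdot )$ are absolute, and
$q$ is presumed to be greater than a suitable absolute constant. Operators are
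measured in the operator norm. The space of $q\times q$-matrices $Y$ is endowed
with the scalar product $\langle Y,Y'\rangle =\sum Y_{xy}\bar Y'_{xy}$. Define
on it the unitary operators
\[ \cT Y=\bar UY^T\bar U~,\qquad \cS Y=H\circ H\circ \cT Y~. \]
For $Y=R\circ H$ equation (\ref{RH}) becomes
\begin{equation}\label{SY}
\cS Y=\Omega \circ Y~.
\end{equation}
Set $Y^{\sharp}_{xy}=Y_{-y,-x}$. As $H^{\sharp}=H$, the operation $\sharp$
commutes with $\cS$. It exchanges row 0 and column 0.

For a function $g$ on $F$ denote by $[g]$ the matrix whose row 0 equals $g$ and
whose other rows are 0. Define the unitary matrices
\[ M=U^*\bar U=\bar UU^*~,\qquad V={\rm diag}(H_{0y}^2)\, M~. \]
Write $\exp (2i\theta )=-\exp (i\kappa )$, where
$|\kappa |=2\arcsin |c|=2\ep +O(\ep ^2)$. Then
\begin{equation}\label{H2}
H_{xy}^2=-\exp (i\kappa E(x-y))~,
\end{equation}
except that $H_{xx}^2=1$ in Case A). By (\ref{Uform}), on the functions with
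sum 0 one has
\begin{equation}\label{M}
M=-\exp (\mp i\kappa \Gamma )~~\mbox{in Case A)}~,\qquad
M=-I~~\mbox{in Case B)}~,
\end{equation}
while $M$ multiplies the constants by $1+O(\ep )$. Hence,
\begin{equation}\label{M0}
M=M_0+O(\ep )~,\qquad \mbox{where }M_0=2J/q-I~.
\end{equation}

\begin{lm}\label{S4}
One has $\cS ^4=1+O(\ep )$.
\end{lm}

\begin{lm}\label{rows}
Let $\| g\| =1$.

1) Row 0 of $\cS [g]$ has norm $|(\bar Ug)(0)|$, and its column 0 has norm
$\ep$.

2) Row 0 of $\cS ^2[g]$ equals $Vg+O(\ep ^2)$, and
$\cS ^2[g]=[Vg]+O(\ep )$.
\end{lm}

For a character $\chi \neq 1$ of $G$ denote by $\cE _{\chi}$ the space of
functions $g$ on $F$ such that $g(tx)=\chi (t)g(x)$ for $t\in G$. It is of
dimension 2. Its elements vanish at 0 and have sum 0. It is preserved by $C$,
$\Phi$, $\bar U$ and $V$.

\begin{lm}\label{gap}
On $\cE _{\chi}$ one has $V=I+O(\ep )$. The inequality
\begin{equation}\label{lower}
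\| (V-I)g\| \geq \ep \| g\| \qquad \mbox{for all }g\in \cE _{\chi}
\end{equation}
holds in Case B) for all Paley matrices. In Case A) it holds for all Paley
matrices of at least one of the two signs (the sign may depend on $\chi$).
\end{lm}

These three lemmas are proved at the end of the section.

\begin{lm}\label{equi}
There exists $\delta \in (0,1)$ such that for every root of unity
$\omega \neq 1$ less than $1/12$ of the Galois conjugates of $\omega$ are at
distance $<\delta$ from 1.
\end{lm}

Indeed, the primitive $d$-th roots of unity become equidistributed on the
circle when $d\rightarrow \infty$. So a small $\delta$ suits all orders $d$ but
finitely many, and one decreases it to suit these as well.~~$\Box$

\subsection{The proof itself}

$1^0$. {\em The choice of a Galois conjugate.} The matrices $H$ and $\Omega$
are invariant under $(x,y)\mapsto (tx,ty)$, $t\in G$. So the space of solutions
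to (\ref{SY}) is the direct sum of its subspaces $\cN _{\chi}$ defined by
$Y_{tx,ty}=\chi (t)Y_{xy}$, where $\chi$ runs over the characters of $G$. Fix
$\chi$. As in Remark~\ref{galois}, $\dim \cN _{\chi}$ does not change when an
automorphism of $\bar{\bf Q}$ is applied to $(H,\Omega ,\chi )$. We claim that
after this one can assume the following:

a) each of the six numbers $\lambda ^4$, $\alpha$, $\beta$,
$(\lambda \alpha )^2$, $(\lambda \beta )^2$, $(\lambda \gamma )^2$ either
equals 1 or is at distance $\geq \delta$ from 1;

b) if $\chi \neq 1$, then (\ref{lower}) holds.

Indeed, one can assume that $N=pN'$ with $N'$ prime to $p$. By
Lemma~\ref{equi}, more than half of the elements of the Galois group
$({\bf Z}/N)^*$ provide a). So this is true for more than half of the elements
of some class modulo $N'$. Among the latter there are a square and a non-square
modulo $p$. Extend these two elements to automorphisms of $\bar{\bf Q}$ which
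coincide on the roots of unity of order prime to $p$. They transform $\chi$
into one and the same character. In Case A) one has $p\equiv 1$ (mod 4) and
$\sqrt p$ is a quadratic Gauss sum, so they act differently on $\sqrt q$ and
produce Paley matrices of different signs. By Lemma~\ref{gap}, in both cases
one of them provides b).

All our roots of unity are of odd order. Hence, a) and (\ref{hyp}) imply that
the numbers
\[ \lambda ^4-1~,\quad \lambda ^2\pm 1~,\quad \lambda -1~,\quad
\lambda \gamma \pm 1~,\quad \lambda \alpha +1~,\quad \lambda \beta +1 \]
are of modulus $\geq \delta /4$. So are the non-zero numbers among
$\alpha -1$, $\beta -1$, $\lambda \alpha -1$, $\lambda \beta -1$.

$2^0$. {\em Reduction to the cross.} The operator $\lambda -\cS$ is a factor of
$\lambda ^4-\cS ^4$. By Lemma~\ref{S4} it has an inverse $\cG$ of norm $O(1)$.
Denote by $\Pi$ the orthogonal projection on the matrices vanishing outside the
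cross. If $Y$ satisfies (\ref{SY}) and $X=\Pi Y$, then
\begin{equation}\label{YX}
Y=\cG ((\lambda J-\Omega )\circ X)~.
\end{equation}
So $Y$ is determined by $X$, and $LX=0$, where
\[ LX=X-\Pi \cG ((\lambda J-\Omega )\circ X)~. \]

Suppose that a matrix $Z=\Pi Z$ of norm 1 satisfies the conditions
\begin{equation}\label{cond}
\Omega \circ Z=\omega Z~,\qquad \Pi \cS Z=O(\ep )~,\qquad
\cS ^2Z=\eta Z+O(\ep )~,\quad \eta =\pm 1~.
\end{equation}
Then $(\lambda -\cS )(\lambda Z+\cS Z)=(\lambda ^2-\eta )Z+O(\ep )$, hence,
\begin{equation}\label{LZ}
\cG Z=\frac{\lambda Z+\cS Z}{\lambda ^2-\eta}+O(\ep )~,\qquad
LZ=\frac{\lambda \omega -\eta}{\lambda ^2-\eta}\, Z+O(\ep )~.
\end{equation}

$3^0$. {\em For $\chi =1$ one has $\dim \cN _{\chi}\leq 1$, and
$\cN _{\chi}=0$ if $\alpha \neq 1$ and $\beta \neq 1$.}

The $G$-invariant matrices vanishing outside the cross have the orthonormal
basis
\[ Z_0=[\delta _0]~,\quad Z_1=[\ph ^2]/\sqrt{q-1}~,\quad Z_1^{\sharp}~,\quad
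Z_2=[\ph ]/\sqrt{q-1}~,\quad Z_2^{\sharp}~. \]
The function $\ph ^2/\sqrt{q-1}$ differs by $O(\ep )$ from the constant of norm
1, which is an eigenvector of $\bar U$. Also,
$M_0\delta _0=-\delta _0+O(\ep )$. By Lemma~\ref{rows}, (\ref{H2}) and
(\ref{M0}), conditions (\ref{cond}) hold for $Z_0$ with $\eta =-\ph (-1)$ and
for $Z_1$, $Z_1^{\sharp}$ with $\eta =-1$.

Denote by $h_0$ row 0 of $H$. As $\bar Uh_0=\sqrt q\, \delta _0$, one has
$\cS [h_0]=[h_0]$. Moreover, $\ep [h_0]=\pm iZ_2+O(\ep )$. So
$\cS Z_2=Z_2+O(\ep )$ and $\cG Z_2=Z_2/(\lambda -1)+O(\ep )$, and the same is
true for $Z_2^{\sharp}$. Thus in the above basis
\[ L={\rm diag}\left( \frac{\lambda \gamma +\ph (-1)}{\lambda ^2+\ph (-1)},~
\frac{\lambda \alpha +1}{\lambda ^2+1},~
\frac{\lambda \beta +1}{\lambda ^2+1},~
\frac{\alpha -1}{\lambda -1},~\frac{\beta -1}{\lambda -1}\right) +O(\ep )~. \]
By $1^0$ the five entries are of modulus $\geq \delta /8$, except for the
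fourth if $\alpha =1$ and the fifth if $\beta =1$. By (\ref{hyp}) at most one
of these exceptions occurs. This proves the statement.

$4^0$. {\em For $\chi \neq 1$ one has $\cN _{\chi}=0$.}

Let $0\neq Y\in \cN _{\chi}$. Then $X=[g]+[g']^{\sharp}\neq 0$ with
$g,g'\in \cE _{\chi}$. For $f\in \cE _{\chi}$ one has $(\bar Uf)(0)=0$. So by
Lemmas~\ref{rows} and \ref{gap}, for $\| f\| =1$
\begin{equation}\label{fchi}
\mbox{row 0 of }\cS [f]\mbox{ is }0~,\qquad \Pi \cS [f]=O(\ep )~,\qquad
\cS ^2[f]=[f]+O(\ep )~.
\end{equation}
Hence, (\ref{LZ}) holds with $\eta =1$ for $[f]$ and $[f]^{\sharp}$, and $LX=0$
yields
\[ (\lambda \alpha -1)g=O(\ep \| X\| )~,\qquad
(\lambda \beta -1)g'=O(\ep \| X\| )~. \]
By $1^0$ this is impossible unless one of $\lambda \alpha$, $\lambda \beta$
equals 1. Using $\sharp$ we can assume that $\lambda \alpha =1$, hence,
$\lambda \beta \neq 1$. Then $g\neq 0$, and after a normalization $\| g\| =1$,
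$g'=O(\ep )$. Set $Z=[g]$. By (\ref{YX}) and (\ref{LZ}),
\begin{equation}\label{Yappr}
Y=Z+\lambda ^{-1}\cS Z+O(\ep )~.
\end{equation}

Let $Z'=[f]$, where $f\in \cE _{\chi}$, $\| f\| =1$. Equation (\ref{SY}) gives
\[ \langle Y,\cS ^{-1}Z'\rangle =\langle \Omega \circ Y,Z'\rangle =
\lambda ^{-1}\langle Y,Z'\rangle ~, \]
\[ \langle Y,Z'\rangle =\langle \Omega \circ Y,\cS Z'\rangle =
\lambda \langle Y,\cS Z'\rangle +O(\ep ^2)~. \]
In the last equality we use that row 0 of $\cS Z'$ is 0, and that column 0 of
both $Y$ and $\cS Z'$ is $O(\ep )$. Thus
\[ \langle Y,(\cS -\cS ^{-1})Z'\rangle =O(\ep ^2)~. \]
By (\ref{fchi}), $(\cS -\cS ^{-1})Z'=O(\ep )$. So the estimate remains true
when $Y$ is replaced by $Z+\lambda ^{-1}\cS Z$, see (\ref{Yappr}). Again by
(\ref{fchi}), $\langle Z,\cS ^{\pm 1}Z'\rangle =0$. There remains
\[ \langle Z,Z'\rangle -\langle \cS ^2Z,Z'\rangle =O(\ep ^2)~. \]
By 2) of Lemma~\ref{rows} this means that $\langle g-Vg,f\rangle =O(\ep ^2)$.
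As $f$ is arbitrary, $\| g-Vg\| =O(\ep ^2)$, which contradicts b).

$5^0$. We have shown that $\dim \cN (H,\Omega )\leq 1$, and that this space is
0 unless $\alpha =1$ or $\beta =1$. Suppose that $\alpha =1$, $\gamma \neq 1$
(the case $\beta =1$ is symmetric), and let $R\in \cN (H,\Omega )$. Condition
(\ref{sums}) for row 0 gives $R_{00}=0$. Hence, $R$ belongs also to
$\cN (H,\Omega (\lambda ,1,\beta ,1))$. Conditions (\ref{hyp}) hold for the
latter space, so it is of dimension $\leq 1$. By (\ref{PQ}) it contains the
matrix $[1]$, whose entry in position $(0,0)$ is not 0. Thus $R=0$.~~$\Box$

\subsection{Proof of Lemma \protect\ref{S4}}

$1^0$. One has $\cT ^2Y=MYM$. By (\ref{M0}), $\cT ^2=\cM +O(\ep )$, where
$\cM :Y\mapsto M_0YM_0$ is a self-adjoint involution. In Case B) formula
(\ref{H2}) gives $\cS =-\cT +O(\ep )$, and the lemma follows.

$2^0$. In Case A) denote by $\Delta$ the orthogonal projection on the diagonal
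matrices and set $\Delta '=\cT \Delta \cT ^{-1}$. By (\ref{H2}),
$\cS =-(1-2\Delta )\cT +O(\ep )$, hence,
\[ \cS ^2=(1-2\Delta )(1-2\Delta ')\cM +O(\ep )~. \]
It suffices to show that these three involutions commute up to $O(\ep )$.

For $Y$ diagonal one has $\| JY/q\| =\| YJ/q\| =\ep \| Y\|$. So
$\cM \Delta =\Delta +O(\ep )$. The operator $\cT$ commutes with $\cM$ up to
$O(\ep )$, hence, $\cM \Delta '=\Delta '+O(\ep )$. Passing to the adjoints one
sees that $\cM$ commutes with $\Delta$ and $\Delta '$ up to $O(\ep )$.

Denote by $\Delta _0$ the orthogonal projection on the line ${\bf C}I$. The
operator $\Delta \cT \Delta$ acts on the diagonal entries by the matrix
$\bar H\circ \bar H/q$. By (\ref{H2}) this matrix equals $-J/q+O(\ep )$, i.e.
$\Delta \cT \Delta =-\Delta _0+O(\ep )$. By (\ref{M0}),
$\| \cT I+I\| =\| M+I\| =O(\ep \| I\| )$ in the norm of our scalar product. So
$\cT \Delta _0=-\Delta _0+O(\ep )$ and
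\[ \Delta \Delta '=(\Delta \cT \Delta )\cT ^{-1}=-(\cT \Delta _0)^*+O(\ep )=
\Delta _0+O(\ep )~. \]
The same holds for the adjoint operator $\Delta '\Delta$.~~$\Box$

\subsection{Proof of Lemma \protect\ref{rows}}

One has $(\cS [g])_{xy}=H_{xy}^2(\bar Ug)(x)\bar U_{0y}$, which proves 1).
Applying $\cS$ once more one finds that row 0 of $\cS ^2[g]$ equals
\[ {\rm diag}(H_{0y}^2)\, U^*\, {\rm diag}(d_x)\, \bar Ug~,\qquad
d_x=\frac{1}{q}\sum _yH_{xy}^2\bar H_{0y}^2~. \]
By (\ref{H2}), all terms of the sum but at most two equal
$1+i\kappa (E(x-y)-E(-y))+O(\ep ^2)$. As $\sum _y(E(x-y)-E(-y))=0$, one has
$d_x=1+O(\ep ^2)$. So row 0 equals $Vg+O(\ep ^2)$, and its norm is
$1+O(\ep ^2)$. The matrix $\cS ^2[g]$ being of norm 1, its other rows have
total norm $O(\ep )$.~~$\Box$

\subsection{Proof of Lemma \protect\ref{gap}}

We use (\ref{H2}) and (\ref{M}). In Case B) one has
$V=\exp (-i\kappa \Phi )$ on $\cE _{\chi}$, hence,
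$\| (V-I)g\| =2|c|\, \| g\|$, and both claims follow. In Case A) one has on
$\cE _{\chi}$
\[ V=\exp (i\kappa \Phi )\exp (\mp i\kappa \Gamma )=
I+i\kappa (\Phi \mp \Gamma )+O(\ep ^2)~. \]
Extend $\chi$ to a character of $F^*$, and by 0 to $F$. The space
$\cE _{\chi}$ has the basis $\chi$, $\chi \ph$. The operators $\Phi$ and
$\Gamma$ are self-adjoint involutions of this space, and each of them exchanges
the lines spanned by $\chi$ and $\chi \ph$. So $\Phi -\Gamma$ and
$\Phi +\Gamma$ are self-adjoint and traceless, and their squares are scalar.
The sum of these squares equals $4I$. Hence, for one of the two signs
$\| (\Phi \mp \Gamma )g\| \geq \sqrt 2\| g\|$ for all $g\in \cE _{\chi}$. As
$|\kappa |=2\ep +O(\ep ^2)$, this implies (\ref{lower}).~~$\Box$

\end{document}
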